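\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}

\title[The Size of Product Sets of Progressions]{The Size of Product Sets of Arithmetic Progressions in Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of magnitude of the product set of two arithmetic progressions of monic polynomials over a finite field, for all moduli, degrees and fields, with absolute constants. This sharpens a lower bound of Bary-Soroker and Goldgraber and removes its hypotheses. There is a phase transition when the modulus has norm about $b^{\log 4-1}$, where $b$ is the smaller degree. At and above the transition we prove an asymptotic formula.
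\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Result}
Let $\Omega_i$, $i=1,2$, be the set of monic polynomials of degree $b_i$ in an invertible class modulo $M_i\in\FF_q[T]$. Put $b=b_1\le b_2$, $n=b_1+b_2$ and $M=[M_1,M_2]$. Bary-Soroker and Goldgraber \cite[Theorem 1.1]{BG} proved that
\begin{equation}\label{BG}
|\Omega_1\cdot\Omega_2|\gg_{C,\epsilon}\frac{q^n}{\Phi(M_1)\Phi(M_2)}\cdot\frac1{b^\delta(\log b)^{3/2}},\qquad \delta=1-\frac{1+\log\log2}{\log 2},
\end{equation}
where $\Phi$ is Euler's function. They assume that the residues are coprime to $M$, that $\deg M_i\le(1/2-\epsilon)b$, and that $M$ has at most $Cq^j/j^{1+\epsilon}$ prime factors of each degree $j$. They have a matching upper bound when $q$ and the moduli are fixed. Our aim is to find the true size of $\Omega_1\cdot\Omega_2$ without any of these assumptions.

We allow short intervals as well. Write $|F|=q^{\deg F}$, and let
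\[
\Omega_i=\{A_i+M_iX:\deg X<h_i\},\qquad b_i=\deg A_i=\deg M_i+h_i+r_i,
\]
where $A_i,M_i$ are monic and coprime, $h_i\ge1$ and $r_i\ge0$. Coprimality costs nothing, as a common factor can be pulled out of $\Omega_i$. The sets in \eqref{BG} are those with $r_1=r_2=0$. With $b,n,M$ as above, put $h=\min(h_1,h_2)$, $r=\max(r_1,r_2)$ and
\[
Q=q^r|M|,\qquad \theta=\frac{\Phi(M)}{|M|},\qquad \rho=\rho(\Omega_1,\Omega_2)=\frac{|\Omega_1\cdot\Omega_2|}{|\Omega_1||\Omega_2|}.
\]
Finally, let $\beta_0=\log4-1=0.386\ldots$ and
\[
\lambda=\log(2+\theta b),\qquad \beta=\min\Big(\beta_0,\frac{\log Q}{\lambda}\Big),\qquad E(\beta)=2+\frac{1+\beta}{\log2}\log\frac{1+\beta}{e\log4}.
\]
The function $E$ is convex and decreases from $E(0)=\delta$ to $E(\beta_0)=0$. From now on all implied constants are absolute. In particular, they do not depend on $q$.

\begin{theorem}\label{thm:order}
For all $q$ and all progressions $\Omega_1,\Omega_2$ as above,
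\[
|\Omega_1\cdot\Omega_2|\asymp|\Omega_1||\Omega_2|\cdot\Delta,\qquad\text{where}\quad \Delta=\frac{\beta+1/\lambda}{1+(\beta_0-\beta)\sqrt\lambda}\,e^{-\lambda E(\beta)}.
\]
\end{theorem}

Thus $\rho\asymp b^{-\delta}(\log 2b)^{-3/2}$ for bounded $Q$, and $\rho\asymp1$ for $Q\ge b^{\beta_0}$. The comparison with \eqref{BG} is as follows.

\begin{corollary}\label{cor}
We always have
\begin{equation}\label{universal}
|\Omega_1\cdot\Omega_2|\gg|\Omega_1||\Omega_2|\min\Big(1,\frac{Q^{1/5}}{h^\delta(\log 2h)^{3/2}}\Big).
\end{equation}
If $r_1=r_2=0$ and $\deg M_1,\deg M_2\le b$, then
\begin{equation}\label{gain}
|\Omega_1\cdot\Omega_2|\gg\min(b^{\delta/2},|M|^{1/10})\cdot\frac{q^n}{\Phi(M_1)\Phi(M_2)}\cdot\frac1{b^\delta(\log 2b)^{3/2}}.
\end{equation}
\end{corollary}

So no two progressions have a smaller $\rho$, up to a constant, than the full multiplication table with the same $h$. Moreover, \eqref{BG} is not of the right order when both $b$ and $|M|$ tend to infinity.

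In the range $\rho\asymp1$ we can say more. Commutativity forces repetitions when $\Omega_2$ overlaps a dilate of $\Omega_1$, and we measure this by
\[
\sigma=\max_{\zeta\in\FF_q(T)^\times}\frac{|\zeta\Omega_1\cap\Omega_2|^2}{|\Omega_1||\Omega_2|}\le 1.
\]
Let $\mathcal N$ be the standard normal distribution function.

\begin{theorem}\label{thm:asymp}
As $h\to\infty$, uniformly in all other parameters,
\[
\frac{|\Omega_1\cdot\Omega_2|}{|\Omega_1||\Omega_2|}=\Big(1-\frac\sigma2\Big)\mathcal N(\xi)+o(1),\qquad \xi=\frac{\log Q-\beta_0\log b}{(\log2)\sqrt{2\log b}}.
\]
\end{theorem}

This is an asymptotic formula whenever $\xi$ is bounded below. When $\xi\to-\infty$ we obtain only the order of magnitude, from Theorem~\ref{thm:order}.

\subsection{Motivation and Applications}
\subsubsection{The integers}
Xu and Zhou \cite{XZ} showed that a progression $\mathcal A\subset\ZZ$ satisfies $|\mathcal A\cdot\mathcal A|\ge|\mathcal A|^2(\log|\mathcal A|)^{-\delta}(\log\log|\mathcal A|)^{-7-o(1)}$. The bound \eqref{universal} is the sharp function field form of their theorem.

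The shape of our results comes from the study of integers with a divisor in $(y,y+y/Q]$. There, Tenenbaum \cite{Te} found the threshold $Q=(\log y)^{\log4-1}$, Hall and Tenenbaum \cite{HT} and Hall \cite[Theorem 7.9]{Ha} described the Gaussian transition, and Ford \cite[Theorem 1]{Fo} found the order of magnitude in all ranges. Ford's exponent is $G(\beta)=\beta+E(\beta)$. Schlitt \cite{Sc} recently found a related transition for tables with restricted prime factors. Green and Sawhney \cite{GS} proved an asymptotic formula for the permutation analogue of the unrestricted table, and announced one for the integers.

\subsubsection{Function field multiplication tables}
The case $Q=1$ of Theorem~\ref{thm:order} is Meisner's theorem \cite{Me}. Taking $M_2=1$ and $r=0$, we find for $\deg M<b\le n/2$ and $(A,M)=1$ that the number of monic polynomials of degree $n$ with a monic divisor of degree $b$ congruent to $A$ modulo $M$ is $\asymp q^n\Delta/|M|$. A lower bound for this number is \cite[Theorem 1.3]{BG}. Taking $\Omega_1=\Omega_2=\Omega$ in Theorem~\ref{thm:asymp}, we see that as $h\to\infty$ we have $|\Omega\cdot\Omega|\sim|\Omega|^2/2$ if and only if $\xi\to+\infty$.

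\subsection*{Outline of the Paper}
Section~\ref{sec:types} collects estimates for polynomials in progressions. Section~\ref{sec:coll} counts coinciding products, which settles large moduli. Sections~\ref{sec:arith}--\ref{sec:avg} treat small moduli, and Section~\ref{sec:last} completes the proofs.

The passage to an average over divisors and its treatment by Cauchy--Schwarz and cyclic symmetry are due to Ford \cite{Fo,Fo2}; they are also used in \cite{Me,BG}. A Poisson model for this average appears in \cite{EFG}. The main change here is that we count the residue classes of the divisors together with their degrees. We also give short random walk arguments in place of Ford's estimates for order statistics.

\section{Polynomials of a Given Type}\label{sec:types}
From here on polynomials are monic unless they arise as differences, and $P$ denotes a prime. A polynomial is \emph{$y$-smooth} if all its prime factors have degree $\le y$, and \emph{$y$-rough} if none does. We write $\omega_y(F)$ and $\nu_y(F)$ for the number of prime factors of degree $\le y$, counted without and with multiplicity. The divisor function is $\tau$. The von Mangoldt function satisfies $\sum_{D\mid F}\Lambda(D)=\deg F$ and $\sum_{\deg D=j}\Lambda(D)=q^j$. We freely use Mertens' estimates, valid for $y\ge1$:
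\[
\sum_{\deg P\le y}\frac1{|P|}=\log y+O(1),\qquad\prod_{\deg P\le y}\Big(1-\frac1{|P|}\Big)^{-1}\asymp y.
\]

A \emph{modulus} is a pair $\mm=\langle M,r\rangle$, of degree $m=\deg M+r$. Put $Q=q^m$ and $\theta=\Phi(M)/|M|$. Splitting the prime factors of $M$ at degree $\log_2(2+m)$ gives $\theta^{-1}\ll\log(2+m)$.

Two polynomials coprime to $M$ are \emph{congruent modulo $\mm$} if they are congruent modulo $M$ and agree in the first $r$ coefficients after the leading one (missing coefficients count as $0$). The classes form an abelian group $\mathcal G$ of order $\theta Q$, see \cite{Hay}. The \emph{type} of $F$ is
\[
[F]=(\deg F,\,F\bmod\mm)\in\ZZ\times\mathcal G .
\]
We write types additively, and $C(\gamma)$ is the set of polynomials of type $\gamma$. If $d=\deg\gamma$, then $|C(\gamma)|=q^{d-m}$ for $d\ge m$, and $|C(\gamma)|\le1$ otherwise. Each $\Omega_i$ is such a set for the modulus $\mm_i=\langle M_i,r_i\rangle$.

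If $(D,M)=1$, the multiples of $D$ in $C(\gamma)$ form the set $D\cdot C(\gamma-[D])$. So for $d\ge m$ and a uniformly random $F\in C(\gamma)$,
\begin{equation}\label{div}
\begin{aligned}
\PP(D\mid F)&=|D|^{-1}&&\text{if $(D,M)=1$ and $\deg D\le d-m$},\\
\PP(D\mid F)&\le\max(|D|^{-1},q^{m-d})&&\text{for all $D$}.
\end{aligned}
\end{equation}

Let $\pi(\gamma)$ be the number of primes of type $\gamma$, and put $d_0=4m+4$.

\begin{theorem}\label{PPT}
If $d=\deg\gamma\ge d_0$, then
\[
\frac{q^d}{2\theta Q}\le d\,\pi(\gamma)\le\sum_{D\in C(\gamma)}\Lambda(D)\le\frac{3q^d}{2\theta Q}.
\]
\end{theorem}
\begin{proof}
Weil's Riemann hypothesis gives $|\sum_{\deg D=d}\Lambda(D)\chi(D)|\le mq^{d/2}$ for every nontrivial character $\chi$ of $\mathcal G$; see \cite{Rh} or \cite[\S2]{Go}. For the trivial character the sum lies in $[q^d-m,q^d]$. Proper prime powers of degree $d$ have total weight at most $2q^{d/2}$. By orthogonality, both middle terms are within $(m+2)q^{d/2}\le q^d/(2Q)$ of $q^d/(\theta Q)$.
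\end{proof}

The next lemma extends the lower bound for rough polynomials in \cite[\S2]{BG} to types.

\begin{lemma}\label{rough}
Let $b$ be an integer with $d=\deg\gamma>b\ge d_0$. The number $\Psi$ of $b$-rough polynomials of type $\gamma$ is $\gg q^d/(\theta Qb)$.
\end{lemma}
\begin{proof}
Let $B$ run over the $b$-rough polynomials of degree $<d-b$; they are coprime to $M$. Counting the products $PB$ of type $\gamma$ with weight $\deg P$, we get
\[
d\Psi\ge\sum_B(d-\deg B)\,\pi(\gamma-[B])\ge\frac{q^d}{2\theta Q}\sum_B\frac1{|B|}.
\]
The last sum is at least $1$. Splitting each $F$ into its smooth and rough parts gives $d-b=\sum_{\deg F<d-b}|F|^{-1}\ll b\sum_B|B|^{-1}$. Hence $\sum_B|B|^{-1}\gg d/b$.
\end{proof}

\begin{lemma}\label{shiu}
If $d=\deg\gamma\ge5m+4$ and $1\le y\le d$, then
\[
\sum_{F\in C(\gamma)}2^{-\nu_y(F)}\ll(m+1)y^{-1/2}q^{d-m}.
\]
\end{lemma}
\begin{proof}
The sum, multiplied by $d$, is at most $\sum_{DB\in C(\gamma)}\Lambda(D)2^{-\nu_y(B)}$. By \eqref{div}, the terms with $\deg D<d_0$ contribute at most $d_0q^{d-m}$. By Theorem~\ref{PPT}, the others contribute
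\[
\ll\frac{q^d}{\theta Q}\sum_{\deg B\le d}\frac{2^{-\nu_y(B)}}{|B|}\ll\frac{q^{d-m}}{\theta}\cdot\frac d{\sqrt y}.\qedhere
\]
\end{proof}

\section{Coinciding Products}\label{sec:coll}
In this section we bound the multiplicative energy of $\Omega_1$ and $\Omega_2$; compare \cite[\S3]{XZ}. Let $\mm=\langle M,r\rangle$ be as in the introduction. For polynomials coprime to $M$, congruence modulo $\mm$ means congruence modulo both $\mm_1$ and $\mm_2$. Let $\dd=\langle(M_1,M_2),\min(r_1,r_2)\rangle$, of degree $m_0$. Then
\[
\Pi:=|\Omega_1||\Omega_2|=q^{n-m-m_0}.
\]

A \emph{collision} is an ordered pair of distinct elements $(G_1,G_2)$, $(G_1',G_2')$ of $\Omega_1\times\Omega_2$ with the same product. Its \emph{ratio} is $\zeta=G_2'/G_1=G_2/G_1'$. Write $\zeta=w/g$ in lowest terms, and call $s=\deg g$ the \emph{level}. Then
\begin{equation}\label{param}
(G_1,G_2)=(gu,wv),\qquad(G_1',G_2')=(gv,wu),
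\end{equation}
where $u\ne v$ lie in $C_\zeta=\{u:gu\in\Omega_1,\ wu\in\Omega_2\}$. Conversely, all such $u,v$ give a collision.

If $C_\zeta$ is nonempty, it consists of all polynomials of one type modulo $\mm$, of degree $b-s$. In that case $\deg w=s+b_2-b_1$, the polynomials $g,w$ are invertible modulo $\dd$, and the class of $w/g$ modulo $\dd$ is that of $A_2/A_1$. Call $\zeta$ \emph{active} if $|C_\zeta|\ge2$. For active $\zeta$ we have $0\le s<b$ and $|C_\zeta|=q^{b-s-m}$, that is,
\begin{equation}\label{size}
|C_\zeta|^2=\frac{q^{m_0}}{|gw|}\cdot\frac\Pi Q.
\end{equation}

Note that $I_\zeta:=gC_\zeta=\Omega_1\cap\zeta^{-1}\Omega_2$. Fix $\zeta_0$ for which this set is largest, and put $\mathcal I=I_{\zeta_0}\times\zeta_0I_{\zeta_0}$, so that $|\mathcal I|=\sigma\Pi$. We call a collision \emph{extra} if its ratio is not $\zeta_0$.

\begin{lemma}\label{coll}
There are at most $\Pi/Q$ extra collisions of each level. Consequently,
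\begin{equation}\label{energy}
\rho\ge\frac1{2+b/Q}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=w/g\ne\zeta_0=w_0/g_0$ be active, of level $s$. Then $\zeta_0$ is active, of level at most $s$. The polynomials $wg_0$ and $w_0g$ are distinct, have the same degree, and are congruent modulo $\dd$. So their degree exceeds $m_0$, and hence $|gw|>q^{m_0}$.

Fix one such ratio $w_1/g_1$ of level $s$. For any active $w/g$ of level $s$, the polynomial $wg_1$ is congruent to $w_1g$ modulo $\dd$. So $wg_1-w_1g$ is a multiple of $(M_1,M_2)$ of degree less than $\deg(g_1w_1)-\min(r_1,r_2)$, and it takes at most $|g_1w_1|q^{-m_0}$ values. Its value determines $g$ modulo $g_1$, hence $g$, hence $w$. Now \eqref{size} proves the first assertion.

The number of solutions of $G_1G_2=G_1'G_2'$ is therefore at most $\Pi(1+\sigma+b/Q)$, and \eqref{energy} follows by Cauchy--Schwarz.
\end{proof}

The map $(G_1,G_2)\mapsto(G_2/\zeta_0,\zeta_0G_1)$ is an involution of $\mathcal I$ with $|I_{\zeta_0}|\le\sqrt\Pi$ fixed points. Its other orbits give exactly the collisions of ratio $\zeta_0$. Suppose that $\mathcal S\subseteq\Omega_1\times\Omega_2$ is defined by a condition on $G_1G_2$, and contains $c(\mathcal S)$ extra collisions. Counting orbits, we obtain
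\begin{equation}\label{orbits}
-c(\mathcal S)\le\#\{G_1G_2:(G_1,G_2)\in\mathcal S\}-\Big(|\mathcal S|-\tfrac12|\mathcal S\cap\mathcal I|\Big)\le\sqrt\Pi.
\end{equation}

\section{Arithmetic Upper and Lower Bounds}\label{sec:arith}
We now express $\rho$, for two progressions with the same small modulus $\mm$, through an average over divisors. For $H$ coprime to $M$ let
\[
\mathcal L(H)=\{[D]:D\mid H\},\qquad L(H)=|\mathcal L(H)|,\qquad S(y)=\sum_{\substack{H\ y\text{-smooth}\\(H,M)=1}}\frac{L(H)}{|H|}.
\]
Clearly
\begin{equation}\label{L}
L(H_1)\le L(H_1H_2)\le\tau(H_2)L(H_1),\qquad L(H)\le\theta Q(1+\deg H).
\end{equation}
By Mertens' estimate it follows that
\begin{equation}\label{slow}
S(y)\le S(b)\ll(b/y)^2S(y),\qquad1\le y\le b.
\end{equation}

\begin{lemma}\label{arith}
Let $b$ be sufficiently large and $Q\le b^2$. Let $\alpha_1,\alpha_2$ be types of degrees $b=b_1\le b_2$. Then
\[
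\frac{S(b)}{(\theta b)^2}\ll\rho(C(\alpha_1),C(\alpha_2))\ll\frac{S(b)}{(\theta b)^2}+\frac{m+1}b.
\]
\end{lemma}
\begin{proof}
Write $\mathcal F=C(\alpha_1)\cdot C(\alpha_2)$, so that the middle term is $|\mathcal F|Q^2/q^n$.

We begin with the upper bound. Fix one factorization $F=G_1G_2$, $G_i\in C(\alpha_i)$, of each $F\in\mathcal F$. Then
\[
b_1b_2|\mathcal F|=\sum_{F\in\mathcal F}\ \sum_{D_1\mid G_1}\ \sum_{D_2\mid G_2}\Lambda(D_1)\Lambda(D_2).
\]
By \eqref{div}, the terms with $\deg D_1<d_0$ or $\deg D_2<d_0$ contribute at most $(b_1+b_2)d_0q^n/Q^2$. This accounts for the term $(m+1)/b$.

In the other terms put $H=F/(D_1D_2)$. Write $H=H'H''$, where $H'$ is $b$-smooth and the prime factors of $H''$ have degrees in $(b,b_2]$. Since $G_1/D_1$ divides $H'$, its type $\gamma$ lies in $\mathcal L(H')$. The pair $(H,\gamma)$ determines $[D_1]$ and $[D_2]$. By Theorem~\ref{PPT}, these terms contribute
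\[
\ll\frac{q^n}{(\theta Q)^2}\sum_{H'}\frac{L(H')}{|H'|}\sum_{H''}\frac1{|H''|}\ll\frac{q^n}{(\theta Q)^2}S(b)\,\frac{b_2}b,
\]
which proves the upper bound.

For the lower bound, take $H$ coprime to $M$ with $\deg H\le b/4$, and $\gamma\in\mathcal L(H)$. Take a prime $P$ of type $\alpha_1-\gamma$. Take $B$ of type $\alpha_2-[H]+\gamma$, and require it to be prime if its degree is at most $b$, and $b$-rough otherwise. Then $F=HPB\in\mathcal F$. Both $P$ and $B$ have degree at least $3b/4$. By Theorem~\ref{PPT} and Lemma~\ref{rough}, the number of pairs $(P,B)$ is $\gg q^n/(|H|(\theta Qb)^2)$.

The polynomial $H$ is the $b/4$-smooth part of $F$. Given $F$, there are at most two choices for $P$, and $P$ determines $\gamma$. Hence
\[
|\mathcal F|\gg\frac{q^n}{(\theta Qb)^2}\sum_{\substack{\deg H\le b/4\\(H,M)=1}}\frac{L(H)}{|H|}.
\]
It remains to see that this sum is $\gg S(b)$. By \eqref{L},
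\[
\sum_{\substack{H\ y\text{-smooth}\\(H,M)=1}}\frac{L(H)\deg H}{|H|}\le S(y)\sum_{D\ y\text{-smooth}}\frac{\Lambda(D)\tau(D)}{|D|}\ll yS(y).
\]
So if $y=cb$ with a small absolute $c>0$, the terms with $\deg H\le b/4$ make up at least half of $S(y)$. We conclude by \eqref{slow}.
\end{proof}

\section{Two Random Walk Estimates}\label{sec:walk}
Consider a Poisson process of intensity $\mu=\log4$ on $(0,\infty)$, and let $N(x)$ be the number of its points in $(0,x]$. For integers $t\ge 0$ and $s\ge1$ put
\[
\eta_s=N(s)-N(s-1),\qquad X_t=N(t)-t,\qquad R_t=1+\sum_{s=1}^t2^{s-t}\eta_s.
\]
The $\eta_s$ are independent Poisson variables of mean $\mu\in(1,2)$. Fix integers $K\ge1$ and $a\ge0$, and let
\[
Z=\sum_{t=1}^K2^{X_t},\qquad p(K,a)=\frac{a+1}{K+a}\,\PP(X_K\le a).
\]

The first estimate uses cyclic symmetry in the way familiar from \cite{Fo2} and from the theory of exponential functionals \cite{CHY}.

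\begin{lemma}\label{walklower}
We have $\EE\,(1+2^{-a}Z)^{-1}\gg p(K,a)$.
\end{lemma}
\begin{proof}
Given $N(K)$, the points in $(0,K]$ are independent and uniform, and adding a point increases $Z$. So it suffices to show that the expectation conditioned on $N(K)=k:=K+a$ is $\gg(a+1)/(K+a)$.

Let $0=x_0<x_1<\dots<x_k<x_{k+1}=K$ be the points together with the endpoints, and extend the sequence by $x_{i+k+1}=x_i+K$ for $i\in\ZZ$. Put $y_i=2^{i-x_i}$ and $Y_j=\sum_{i\le j}y_i$. Since $y_{i+k+1}=2^{a+1}y_i$, the sums converge and
\[
\prod_{j=1}^{k+1}\Big(1-\frac{y_j}{Y_j}\Big)=\frac{Y_0}{Y_{k+1}}=2^{-a-1}.
\]
As $y_j\le2y_{j-1}$, we have $y_j/Y_j\le2/3$. Taking logarithms gives $\sum_{j=1}^{k+1}y_j/Y_j\gg a+1$. The $k+1$ gaps between the points are exchangeable, so all the $y_j/Y_j$ have the same law. Thus $\EE(y_{k+1}/Y_{k+1})\gg(a+1)/(k+1)$.

Finally, $y_{k+1}=2^{a+1}$. Grouping the $t$ according to $N(t)$ shows that $Z\le2(y_0+\dots+y_k)$. Hence $y_{k+1}/Y_{k+1}\le4(1+2^{-a}Z)^{-1}$.
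\end{proof}

\begin{lemma}\label{walkupper}
We have $\EE\min\big(1,\min_{0\le t\le K}2^{a-X_t}R_t\big)\ll p(K,a)$.
\end{lemma}
\begin{proof}
Let $X^*=X_K^*=\max_{0\le t\le K}X_t$. Let $t^*$ be the first time in $\{0,\dots,K\}$ at which this maximum is attained, and $J$ the number of such times. Put $f(x)=\min(1,2^{a-x})$. The random variable in the lemma is at most $f(X^*)R_{t^*}$.

First, we remove $R_{t^*}$. Recall that $\EE[\eta\,\varphi(\eta)]=\mu\,\EE\varphi(\eta+1)$ for a Poisson variable $\eta$ of mean $\mu$. Suppose that, after $\eta_s$ is increased by $1$, the first maximum occurs at a time $t\ge s$. Then the original walk has $X_t=X^*$. As $f$ is nonincreasing,
\begin{align*}
\EE[f(X^*)(R_{t^*}-1)]&=\sum_{s=1}^K\EE[\eta_sf(X^*)2^{s-t^*}1_{s\le t^*}]\\
&\le\mu\,\EE\Big[f(X^*)\sum_{t:\,X_t=X^*}\ \sum_{s\le t}2^{s-t}\Big]\le2\mu\,\EE[f(X^*)J].
\end{align*}
Given $(\eta_1,\dots,\eta_K)$ and $t$ with $X_t=X^*$, insert a new entry equal to $2$ after the first $t$ entries. The new walk has length $K+1$ and maximum $X^*+1$, first attained at time $t+1$. So this map is injective. It multiplies probabilities by the constant $\PP(\eta_1=2)$. Hence $\EE[f(X^*)J]\ll\EE f(X^*_{K+1})\le\EE f(X^*)$, and it remains to bound $\EE f(X^*)$.

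Next, we show that for integers $y\ge0$,
\begin{equation}\label{ballot}
\PP(X^*\le y)\ll\frac{y+1}{K+y}\,\EE\min(1,2^{y-X_K}).
\end{equation}
This is trivial for $y\ge K$, so let $y<K$. Let $t_y$ be the first time the walk exceeds $y$; it is almost surely finite since $\mu>1$. Condition on the first $k-1$ steps and use $\PP(\eta_k\ge j)\le e^\mu\PP(\eta_k=j)$. This gives $\PP(t_y=k)\ll\PP(t_y=k,\,X_k=y+1)$.

If $X_k=y+1$, then at most $y+1$ of the $k$ cyclic shifts of $(\eta_1,\dots,\eta_k)$ have $t_y=k$. Indeed, extend the steps periodically in both directions. Each such shift corresponds to a time in $\{1,\dots,k\}$ at which the running maximum strictly increases, and the total increase over a period is $y+1$. Therefore
\[
\PP(X^*\le y)=\sum_{k>K}\PP(t_y=k)\ll\frac{y+1}K\sum_{k>K}\PP(X_k=y+1).
\]
The last sum is the expected number of visits to $y+1$ after time $K$. Since $2^{-X_t}$ is a martingale, the walk started at $x$ ever reaches $y+1$ with probability at most $\min(1,2^{y+1-x})$. It is transient, so it then returns $O(1)$ times on average. This proves \eqref{ballot}.

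Finally, $\PP(X_K=x+1)\le\mu\PP(X_K=x)$ for $x\ge0$. Since $\mu<2$, we get $\EE\min(1,2^{a+j-X_K})\ll\mu^j\PP(X_K\le a)$ for $j\ge0$. Hence, by \eqref{ballot},
\[
\EE f(X^*)=\sum_{j\ge0}2^{-j-1}\PP(X^*\le a+j)\ll\sum_{j\ge0}\Big(\frac\mu2\Big)^j\frac{a+j+1}{K+a}\PP(X_K\le a)\ll p(K,a).\qedhere
\]
\end{proof}

\section{Average Number of Types of Divisors}\label{sec:avg}
We now evaluate the sum in Lemma~\ref{arith}.

\begin{proposition}\label{avg}
If $b$ is sufficiently large and $Q\le b^2$, then $S(b)\asymp(\theta b)^2\Delta$.
\end{proposition}

List the primes $P\nmid M$ by nondecreasing degree, and cut $(0,\infty)$ into consecutive half-open intervals $J_P$ of length $1/(|P|\log2)$. Let $P(x)$ be the prime with $x\in J_{P(x)}$. The primes of degree $\le y$ occupy an interval $(0,K_y]$. By Mertens' estimate, for $y\ge1$,
\[
K_y\ge\log_2(\theta y)-O(1),\qquad\text{and}\quad K_y=\log_2(\theta y)+O(1)\ \text{ if }y\ge m.
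\]
It follows that, for $t\ge1$,
\begin{equation}\label{degs}
\begin{aligned}
\deg P(x)&\ll2^t/\theta&&\text{if }x\le t,\\
\deg P(x)&\gg2^t/\theta&&\text{if }x>t-1\text{ and }\deg P(x)\ge m.
\end{aligned}
\end{equation}
Put $K=\lfloor K_b\rfloor$ and $a=\lfloor\log_2Q\rfloor$. Let $H_x$ be the product of $P(x')$ over the points $x'\le x$ of the Poisson process, and let $\mathcal E(x)=\EE[L(H_x)2^{-N(x)}]$.

\begin{lemma}\label{model}
We have $S(b)\asymp(\theta b)^2\mathcal E(K)$.
\end{lemma}
\begin{proof}
The multiplicities $v_P$ of the primes in $H_{K_b}$ are independent Poisson variables of mean $2/|P|$. So
\[
\mathcal E(K_b)=4^{-K_b}\sum_{\substack{H\ b\text{-smooth}\\(H,M)=1}}\frac{L(H)}{|H|\prod_Pv_P(H)!}.
\]
This sum lies between $S(b)$ and the part of $S(b)$ coming from squarefree $H$. These two are comparable, by \eqref{L} and the bound $\sum\tau(H)/|H|\ll1$ for the sum over squarefull $H$. Also $4^{K_b}\asymp(\theta b)^2$. Finally, \eqref{L} gives $\PP(N(K_b)=N(K))\,\mathcal E(K)\le\mathcal E(K_b)\le\mathcal E(K)$, and $K_b-K<1$.
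\end{proof}

\begin{lemma}\label{modelbound}
We have $\mathcal E(K)\asymp p(K,a)$.
\end{lemma}
\begin{proof}
By \eqref{degs}, $1+\deg H_t\ll2^tR_t/\theta$. So by \eqref{L}, for $0\le t\le K$,
\[
L(H_K)2^{-N(K)}\le2^{-N(t)}L(H_t)\ll2^{a-X_t}R_t.
\]
The left-hand side is also at most $1$, so the upper bound follows from Lemma~\ref{walkupper}.

We turn to the lower bound. For a set $A$ of points of the process, let $H(A)=\prod_{x\in A}P(x)$. Define
\[
W=\sum_{\substack{A\cap B=\emptyset\\ [H(A)]=[H(B)]}}2^{-|A|-|B|},
\]
where $A,B$ run over sets of points in $(0,K]$. The number of all pairs $(A,B)$, disjoint or not, with $[H(A)]=[H(B)]$ is $2^{N(K)}W$. By Cauchy--Schwarz, $L(H_K)2^{-N(K)}\ge1/W$.

Let $t_0=\lceil K_{d_0}\rceil$, which is less than $K$ for large $b$. Let $W_0\ge1$ be the part of $W$ with $A\cup B\subset(0,t_0]$. Condition on the points in $(0,t_0]$ and on $\eta_t$ for $t_0<t\le K$. The points of each later block $(t-1,t]$ are then independent and uniform. For such a point $x$, the degree $d$ of $P(x)$ exceeds $d_0$. By Theorem~\ref{PPT} and \eqref{degs}, $P(x)$ has any given type with probability $\ll1/(d\theta Q)\ll2^{-t}/Q$.

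Thus, if the last block meeting $A\cup B$ is $(t-1,t]$, the probability that $[H(A)]=[H(B)]$ is $\ll2^{-t}/Q$. The total weight of these pairs is at most $(1+\frac12+\frac12)^{N(t)}$. So the conditional expectation of $W$ is at most $W_0+O(Z/Q)\ll W_0(1+2^{-a}Z)$. By Jensen's inequality,
\[
\mathcal E(K)\gg\EE\big[W_0^{-1}(1+2^{-a}Z)^{-1}\big].
\]
Both factors are nonincreasing functions of the numbers of points in the finitely many sets $J_P\cap(t-1,t]$, $t\le K$. Harris' inequality \cite{Har} states that bounded nonincreasing functions of independent random variables are nonnegatively correlated. Together with Jensen's inequality and Lemma~\ref{walklower}, it gives $\mathcal E(K)\gg p(K,a)/\EE W_0$.

It remains to show that $\EE W_0\ll1$. A Poisson variable of mean $z$ has $j$-th factorial moment $z^j$. So the expected total weight of the disjoint pairs with $H(A)=u$ and $H(B)=v$ is at most $1/|uv|$. The terms with $u=v$ contribute at most $\sum_u|u|^{-2}\le2$. For each $u$ there are at most $|u|/Q$ polynomials $v\ne u$ of the same type. By \eqref{degs}, only $O(d_0)$-smooth $u$ occur. So the terms with $u\ne v$ contribute $\ll Q^{-1}\sum_u|u|^{-1}\ll d_0/Q\ll1$.
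\end{proof}

\begin{proof}[Proof of Proposition \ref{avg}]
By the last two lemmas, it suffices to show that $p(K,a)\asymp\Delta$. First, $(a+1)/(K+a)\asymp\beta+1/\lambda$.

Next, let $Y$ be a Poisson variable of mean $z\ge1$, let $k\ge z/2$ be real, and put $\kappa=\min(k,z)$. Stirling's formula gives (cf.\ \cite[Lemma 2.6]{Fo})
\[
\PP(Y\le k)\asymp\frac{\exp(\kappa-z-\kappa\log(\kappa/z))}{1+(z-\kappa)/\sqrt z}.
\]
The right-hand side changes by a bounded factor when $z$ and $\kappa$ change by $O(1)$ within this range. We apply this to $Y=N(K)$ and $k=K+a$, so that $z=2\lambda+O(1)$ and $\kappa=(1+\beta)\lambda/\log2+O(1)$. The result is
\[
\PP(X_K\le a)\asymp\frac{e^{-\lambda E(\beta)}}{1+(\beta_0-\beta)\sqrt\lambda}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Results}\label{sec:last}
By convexity, $E(\beta)\le\delta(1-\beta/\beta_0)$, and $\delta/\beta_0>1/5$. Considering $\beta=\beta_0$ and $\beta<\beta_0$ separately, we get
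\begin{equation}\label{Dlower}
\Delta\gg\min\big(1,Q^{1/5}b^{-\delta}(\log2b)^{-3/2}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:order}]
If $b$ is bounded or $Q\ge b$, then $\Delta\asymp1$, and $\rho\asymp1$ by \eqref{energy}. So assume that $b$ is large and $Q<b$, whence $m\le\log_2b$. We reduce to a common modulus.

Write $G_i\in\Omega_i$ as $U_iG_i'$, where $(G_i',M)=1$ and all prime factors of $U_i$ divide $M$. Sorting by $U_i$ and by the type $\alpha_i$ of $G_i'$ modulo $\mm$ partitions $\Omega_i$ into cells $U_iC(\alpha_i)$.

We claim that the product $G_1G_2$ determines both cells. The primes of $U_1$ divide $M_2$ and those of $U_2$ do not, so it determines $U_1$, $U_2$ and $G_1'G_2'$. Since $G_i\in\Omega_i$, we then know the degree of $G_i'$ and its class modulo $\mm_i$. From $G_1'G_2'$ we recover its class modulo $\mm_{3-i}$, and the claim follows. Therefore $\rho$ is the expectation of $\rho(C(\alpha_1),C(\alpha_2))$ for a uniformly random pair $(G_1,G_2)$.

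As $h_i\ge b_i/2$, \eqref{div} gives
\[
\EE\deg U_i\le\sum_{P\mid M}\Big(\frac{\deg P}{|P|-1}+b_iq^{-h_i}\Big)\ll m.
\]
So with probability $1-O(m/b)$, the smaller of $\deg\alpha_1,\deg\alpha_2$ lies in $[b/2,b]$. Lemma~\ref{arith}, \eqref{slow} and Proposition~\ref{avg} now give $\Delta\ll\rho\ll\Delta+(m+1)/b$. The last term is $\ll\Delta$ by \eqref{Dlower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $Q\ge b$, then $\rho\ge1/3$. Otherwise $b-\log_2b\le h\le b$, and \eqref{universal} follows from \eqref{Dlower}. In the setting of \eqref{gain} we have $Q=|M|$ and $m\le2b$, so
\[
\frac{|M_1M_2|}{\Phi(M_1)\Phi(M_2)}\le\theta^{-2}\ll\log^2(2+m)\ll\min(b^{\delta/2},Q^{1/10}).
\]
Combining this with \eqref{Dlower} gives \eqref{gain}.
\end{proof}

We turn to Theorem~\ref{thm:asymp}. As in \cite{Te,HT}, we restrict the number of prime factors at every scale. Suppose that $b\to\infty$ and $Q\le b^2$. Put $\ell=\log b$ and $z=b/\ell$, so that $m\ll\ell$. Define $\mathcal S_-\subseteq\mathcal S_+\subseteq\Omega_1\times\Omega_2$ by
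\begin{align*}
\mathcal S_+&:\quad\omega_z(G_1G_2)\le\log_2(zQ)+\ell^{1/3},\\
\mathcal S_-&:\quad\nu_y(G_1G_2)\le\log_2(yQ)-\ell^{1/3}\quad\text{for all }1\le y\le z.
\end{align*}

\begin{lemma}\label{EK}
For either sign, $|\mathcal S_\pm|-\frac12|\mathcal S_\pm\cap\mathcal I|=\big((1-\frac\sigma2)\mathcal N(\xi)+o(1)\big)\Pi$.
\end{lemma}
\begin{proof}
It suffices to show that $\mathcal S_\pm$ has density $\mathcal N(\xi)+o(1)$ in $\Omega_1\times\Omega_2$, and also in $\mathcal I$ if $\sigma\ge1/\ell$. In the latter case $\zeta_0=w/g$ is active, $\mathcal I=gC_{\zeta_0}\times wC_{\zeta_0}$, and $|gw|\le\ell$ by \eqref{size}. So in both cases the product of a random pair is $F=VF_1F_2$, where $V$ is fixed and $\deg V\ll\log\ell$. The $F_i$ are independent, and each is uniform in a type of degree $\ge b/2$ for one of the moduli $\mm_1,\mm_2,\mm$.

Put $Y(y)=\omega_y(F_1)+\omega_y(F_2)$. For $y\le z$, both $\omega_y(F)$ and $\nu_y(F)$ differ from $Y(y)$ by at most $\nu_z(F)-\omega_z(F_1F_2)$. Apart from $V$, this quantity counts common prime factors of $F_1,F_2$ and proper prime powers dividing them. By \eqref{div} its mean is $O(\log\ell)$, so it is at most $\ell^{1/3}$ with probability $1-o(1)$.

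By \eqref{div} again, the mixed moments of order $\le\ell/3$ of the indicators $1_{P\mid F_i}$, $\deg P\le z$, are those of independent variables. Their means are $1/|P|$, or $0$ if $P$ divides the modulus. Thus $Y(z)$ has mean and variance $2\ell+O(\log\ell)$, and it is asymptotically normal by the method of moments, as in the Erd\H{o}s--Kac theorem. Hence
\begin{equation}\label{clt}
\PP\big(Y(z)\le\log_2(zQ)+O(\ell^{1/3})\big)=\mathcal N(\xi)+o(1).
\end{equation}
This proves the assertion for $\mathcal S_+$.

For integers $0\le j\le\log_2z$, the variable $Y(z)-Y(2^{-j}z)$ has mean $j\log4+O(\log\ell)$ and fourth central moment $O((j+1)^2)$. So it is less than $j-\ell^{1/3}$ with probability $\ll(j+1)^2/(j+\ell^{1/3})^4$. The sum of these bounds is $o(1)$. Thus, with probability $1-o(1)$,
\[
\nu_y(F)\le Y(z)-\log_2(z/y)+2\ell^{1/3}+1\qquad\text{for all }1\le y\le z.
\]
On this event, $Y(z)\le\log_2(zQ)-4\ell^{1/3}$ implies membership in $\mathcal S_-$. We conclude by \eqref{clt} and $\mathcal S_-\subseteq\mathcal S_+$.
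\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
As $h\to\infty$, both $b$ and $\Pi$ tend to infinity. Lemma~\ref{coll} and \eqref{orbits}, applied to all pairs, give
\[
\rho=1-\sigma/2+O(b/Q+\Pi^{-1/2}).
\]
This settles the case $Q>b^2$, in which $\xi\to\infty$. So assume that $Q\le b^2$.

All products lie in one type modulo $\dd$, which has $q^{n-m_0}=Q\Pi$ elements. For $F$ of degree $n$, the number $2^{\omega_z(F)}$ is at most twice the number of squarefree $z$-smooth divisors of $F$ of degree $\le n/2$. By \eqref{div}, the mean of $2^{\omega_z}$ over this type is $O(z)$. So the pairs outside $\mathcal S_+$ have $O(2^{-\ell^{1/3}}\Pi)$ distinct products. By \eqref{orbits} and Lemma~\ref{EK}, we get $\rho\le(1-\sigma/2)\mathcal N(\xi)+o(1)$.

For the reverse inequality we may assume that $Q\ge b^{1/3}$, since otherwise $\mathcal N(\xi)=o(1)$. By \eqref{orbits} and Lemma~\ref{EK}, it suffices to prove that $c(\mathcal S_-)=o(\Pi)$. By Lemma~\ref{coll}, the levels $s$ with $\min(s,b-s)<\ell^2$ contribute $\ll\ell^2\Pi/Q=o(\Pi)$.

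For any other level $s$, put $y=\min(s,b-s)/\ell\in[1,z]$. In the notation of \eqref{param}, a collision in $\mathcal S_-$ satisfies
\[
1\le yQ\,2^{-\ell^{1/3}}\,2^{-\nu_y(g)-\nu_y(w)-\nu_y(u)-\nu_y(v)}.
\]
Here $g$ has degree $s$. Given $g$, the polynomial $w$ lies in one type modulo $\dd$, of degree $s+b_2-b_1$. Given $g$ and $w$, both $u$ and $v$ lie in one type modulo $\mm$, of degree $b-s$. We apply Lemma~\ref{shiu} to each of the four variables, with the trivial modulus for $g$. The number of these collisions is then
\[
\ll yQ\,2^{-\ell^{1/3}}\cdot\frac{\ell^4}{y^2}\,q^{s}\,q^{s+b_2-b_1-m_0}\,q^{2(b-s-m)}=\frac{\ell^42^{-\ell^{1/3}}}y\,\Pi.
\]
The sum over $s$ is $O(\ell^62^{-\ell^{1/3}}\Pi)=o(\Pi)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} L. Bary-Soroker and N. Goldgraber, \emph{Product sets of arithmetic progressions in function fields}, arXiv:2309.05046.
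\bibitem{CHY} L. Chaumont, D. G. Hobson and M. Yor, \emph{Some consequences of the cyclic exchangeability property for exponential functionals of L\'evy processes}, S\'eminaire de Probabilit\'es 35 (2001), 334--347.
\bibitem{EFG} S. Eberhard, K. Ford and B. Green, \emph{Permutations fixing a $k$-set}, Int. Math. Res. Not. (2016), 6713--6731.
\bibitem{Fo} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. 168 (2008), 367--433.
\bibitem{Fo2} K. Ford, \emph{Integers with a divisor in $(y,2y]$}, in Anatomy of Integers, CRM Proc. Lecture Notes 46 (2008), 65--80.
\bibitem{Go} O. Gorodetsky, \emph{Mean values of arithmetic functions in short intervals and in arithmetic progressions in the large-degree limit}, arXiv:1810.00483.
\bibitem{GS} B. Green and M. Sawhney, \emph{The proportion of permutations fixing a $k$-set}, arXiv:2604.28116.
\bibitem{Ha} R. R. Hall, \emph{Sets of Multiples}, Cambridge University Press, 1996.
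\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{The set of multiples of a short interval}, in Number Theory (New York Seminar 1989--90), Springer, 1991, 119--128.
\bibitem{Har} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.
\bibitem{Hay} D. R. Hayes, \emph{The distribution of irreducibles in $\mathrm{GF}[q,x]$}, Trans. Amer. Math. Soc. 117 (1965), 101--127.
\bibitem{Me} P. Meisner, \emph{Erd\H{o}s' multiplication table problem for function fields and symmetric groups}, arXiv:1804.08483.
\bibitem{Rh} G. Rhin, \emph{R\'epartition modulo $1$ dans un corps de s\'eries formelles sur un corps fini}, Dissertationes Math. 95 (1972).
\bibitem{Sc} J. Schlitt, \emph{Multiplication tables for integers with restricted prime factors}, arXiv:2603.19212.
\bibitem{Te} G. Tenenbaum, \emph{Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e}, Compositio Math. 51 (1984), 243--263.
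\bibitem{XZ} M. W. Xu and Y. Zhou, \emph{On product sets of arithmetic progressions}, Discrete Analysis (2023), Paper No. 10.
\end{thebibliography}

\end{document}
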